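\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bt}{\tilde{\mathbf b}}
\newcommand{\bb}{\bar{\mathbf b}}
\newcommand{\pwr}{\partial\Omega_{\mathrm{Rob}}}
\newcommand{\pwd}{\partial\Omega_{\mathrm{Dir}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Criticality theory with a rough Robin boundary]{Criticality theory for mixed boundary value problems with a rough Robin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

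\begin{abstract}
We study positive weak solutions of a second-order elliptic equation in divergence form with a Robin condition on an open portion of the boundary. Pinchover and Versano developed a criticality theory for this problem when the portion is $C^1$ and the lower-order coefficients lie in subcritical Lebesgue spaces. We determine how much boundary regularity the theory needs. We assume only that the bilinear form is locally bounded and satisfies a local G\aa rding inequality. The alternative between a positive minimal Green function and a ground state then holds in an arbitrary domain. The generalized maximum principle is equivalent to the existence of a positive solution, for all Robin portions with modulus of continuity $\omega$, if and only if $n=2$ or $\int_0^1\omega(t)\,dt/t<\infty$. The counterexamples are symmetric and have locally bounded coefficients.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35B09; Secondary 35B50, 35J08, 35J25.
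\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^n$, $n\ge2$, be a domain, and split its boundary into a relatively open part $\pwr$ and the complementary part $\pwd$. We consider the operators
\begin{align}
Pu&:=-\operatorname{div}\big[A\nabla u+u\bt\big]+\bb\cdot\nabla u+cu&&\text{in }\Omega,\\
Bu&:=\beta\,(A\nabla u+u\bt)\cdot\vec n+\gamma u&&\text{on }\pwr,
\end{align}
with real coefficients. Nothing is prescribed on $\pwd$ or at infinity.

Criticality theory describes the positive solutions of $Pu=0$, $Bu=0$, and it rests on two theorems. The \emph{characterization of nonnegativity} says that a positive solution exists exactly when the generalized maximum principle holds in all relatively compact subdomains. The \emph{dichotomy} says that an operator with a positive solution has either a positive minimal Green function or a ground state.

For $\pwr=\emptyset$ the theory is classical \cite{Ag,Mu,P}. Pinchover and Saadon \cite{PS} extended it to classical solutions of the mixed problem. Pinchover and Versano \cite[Theorems 4.1 and 5.18]{PV} proved both theorems for weak solutions, with $A$ symmetric and
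\begin{equation}\label{PV}
\pwr\in C^1,\qquad \bt,\bb\in L^p_\loc,\quad c\in L^{p/2}_\loc\quad(p>n),\qquad \gamma/\beta\in L^\infty_\loc .
\end{equation}
Their proofs use the Harnack inequality and H\"older estimates up to a Lipschitz boundary, a reflection argument, and an exhaustion by Lipschitz domains.

Several other works are close to ours. Without a boundary condition, Jaye, Maz'ya and Verbitsky \cite{JMV} constructed positive solutions for form-bounded potentials, and Lucia and Prashanth \cite{LP} studied criticality for singular Schr\"odinger operators. For strongly local Dirichlet forms, Lenz, Stollmann and Veseli\'c \cite{LSV} obtain positive solutions under a Harnack principle, which is a hypothesis there. Principal Robin eigenfunctions in Lipschitz domains are treated in \cite{AEG}. For Robin Green functions and estimates up to the boundary in one-sided NTA or uniform domains, see \cite{DDEMM,WYY,H}. Those geometric hypotheses exclude outward cusps.

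The aim of this paper is to find the boundary regularity that each of the two theorems needs. We allow $A$ to be nonsymmetric. The integrability conditions in \eqref{PV} are replaced by local boundedness of the form and a local G\aa rding inequality (Assumptions~\ref{ass}). This includes the endpoint exponents and Hardy potentials, for which solutions may be unbounded. We prove the following.
\begin{enumerate}
\item The dichotomy holds with no regularity assumption on $\pwr$ (Theorem~\ref{dichotomy}).
\item The characterization of nonnegativity holds if $\pwr$ is locally the graph of a function whose modulus of continuity satisfies the Dini condition
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
If $n=2$, it holds for every continuous graph (Theorem~\ref{char}).
\item If $n\ge3$, the characterization fails for \emph{every} concave $\omega$ that violates \eqref{Dini}, even for a symmetric operator with locally bounded coefficients (Theorem~\ref{sharp}).
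\end{enumerate}
Thus \eqref{Dini} is the exact threshold among the classes $C^{0,\omega}$. We do not claim that it is necessary for an individual domain.

The main tool is a Harnack inequality for quotients of positive solutions (Theorem~\ref{harnack}). As in \cite{JMV}, we combine a Caccioppoli inequality with Moser's logarithmic estimate. The John--Nirenberg and reverse H\"older inequalities used there are replaced by an iteration of De Giorgi type, which needs only a Faber--Krahn inequality with a logarithmic gain. The Dini condition also appears in Aikawa's work \cite{A1,A2} on the global boundary Harnack principle, which concerns harmonic functions that vanish on the boundary.

Section~\ref{prelim} contains the notation and the assumptions, and Section~\ref{local} the local estimates. Nonnegativity is characterized in Section~\ref{crit}, and the dichotomy is proved in Section~\ref{green}. Section~\ref{symm} treats symmetric operators and gives the counterexample, whose geometric building block is constructed in the appendix.

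\section{Preliminaries and notations}\label{prelim}

Put $X:=\Omega\cup\pwr$. We assume that $X$ is not compact, that is, $\Omega$ is unbounded or $\pwd\neq\emptyset$. We use the following conventions.
\begin{itemize}
\item Open sets and interiors are relative to $X$. Measures and function spaces on $E\subset X$ refer to $E\cap\Omega$. Inequalities between functions, including positivity, hold a.e.
\item $\|\cdot\|$ is the norm of $H^1(\Omega)$, and $\|\cdot\|_p$ is that of $L^p(\Omega)$.
\item For compact $K\subset X$, $H^1_K$ consists of the functions in $H^1(\Omega)$ that vanish off $K$.
\item For open $U\subset X$, $H^1_c(U)$ is the union of the spaces $H^1_K$ with $K\subset U$, and $H^1_0(U)$ is its closure in $H^1(\Omega)$. These functions need not vanish on $U\cap\pwr$. The space $H^1_\loc(U)$ consists of the functions that are $H^1$ near each point of $U$.
\item A \emph{cutoff} is a Lipschitz function $0\le\eta\le1$ with compact support in $X$.
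\item $O\Subset\Omega$ is a fixed ball, and $O\Subset U_1\Subset U_2\Subset\cdots$ is a fixed exhaustion of $X$ by open sets. No regularity of the $U_k$ is required.
\end{itemize}

Two elementary facts will be used repeatedly. First, if $\phi\in H^1(\Omega)$ and $0\le\phi\le\min(\psi,\psi')$ with $\psi\in H^1_0(U)$, $\psi'\in H^1_0(U')$, then $\phi\in H^1_0(U\cap U')$. To see this, take the minimum of $\phi$ and the positive parts of approximating sequences. Second,
\begin{equation}\label{top}
\text{no component of $U\cap\Omega$ lies in a compact subset of the open set $U$.}
\end{equation}
Such a component would be closed in $\Omega$, hence equal to $\Omega$, and $X$ would be compact.

The problem is understood through the form
$$
\cB(u,\phi):=\int_\Omega\big[A\nabla u\cdot\nabla\phi+u\bt\cdot\nabla\phi+\phi\,\bb\cdot\nabla u\big]\,dx+q(u,\phi).
$$
In the classical case $q(u,\phi)=\int_\Omega cu\phi\,dx+\int_{\pwr}(\gamma/\beta)u\phi\,d\sigma$. In general, $q$ is any bilinear form on $H^1_c(X)$ whose value depends only on the product $u\phi$. For $u\in H^1_\loc(U)$ and $\phi\in H^1_c(U)$ we put $q(u,\phi):=q(\eta u,\phi)$, where $\eta$ is a cutoff in $U$ with $\eta\phi=\phi$.

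\begin{assumptions}\label{ass}
For each compact $K\subset X$ there are $C>0$ and a compact set $L\subset\Omega$ such that, for all $\phi,\psi\in H^1_K$,
\begin{itemize}
\item[(A1)] $|A|\le C$ and $A\xi\cdot\xi\ge C^{-1}|\xi|^2$ on $K$, for all $\xi\in\R^n$;
\item[(A2)] $\|\bt\phi\|_2+\|\bb\phi\|_2\le C\|\phi\|$ and $|q(\phi,\psi)|\le C\|\phi\|\|\psi\|$;
\item[(A3)] $\cB(\phi,\phi)\ge C^{-1}\|\phi\|^2-C\|\phi\|^2_{L^2(L)}$.
\end{itemize}
\end{assumptions}

\textbf{These assumptions are in force throughout Sections \ref{local}--\ref{green}.} The adjoint $(P^*,B^*)$, defined by $\cB^*(u,\phi):=\cB(\phi,u)$, satisfies them too.

We write $(P,B)u\ge f$ in $U$ if $u\in H^1_\loc(U)$ and $\cB(u,\phi)\ge\int f\phi$ for all $0\le\phi\in H^1_c(U)$. The relations $\le$ and $=$ are defined in the same way. The case $f=0$ defines supersolutions, subsolutions and solutions. The operator is \emph{nonnegative}, written $(P,B)\ge0$, if it has a positive solution in $X$.

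A point of $\pwr$ lies on a \emph{$C^{0,\omega}$-portion} if near it, in suitable orthonormal coordinates, $\Omega$ coincides with
$$E=\{x_n>F(x')\},\qquad |F(x')-F(y')|\le C\omega(|x'-y'|)\quad\text{on }\R^{n-1}.$$
Here $\omega$ is a modulus of continuity. If $\omega$ is unspecified, we speak of a $C^0$-portion.

\begin{definition}
A point $x_0\in X$ is a \emph{Dini point} if it has a compact neighborhood $K$ such that
\begin{equation}\label{FK}
\|\phi\|_2\le\Psi(a)\|\phi\|\qquad\text{whenever }\phi\in H^1_K,\ \ |\{\phi\ne0\}|\le a,
\end{equation}
where $\Psi>0$ is nondecreasing and $\int_0^1\Psi(t)\,dt/t<\infty$. The point is \emph{regular} if it is a Dini point, or if $n=2$ and it lies on a $C^0$-portion.
\end{definition}

A local embedding $H^1\subset L^p$ with $p>2$ gives \eqref{FK} with a power $\Psi$. In particular, all points of $\Omega$ are Dini points.

\begin{lemma}\label{graph}
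{\rm(i)} If $\omega$ satisfies \eqref{Dini}, every point of a $C^{0,\omega}$-portion is a Dini point.

{\rm(ii)} If $\pwr\in C^0$, then {\rm(A3)} follows from the usual G\aa rding inequality, in which $\|\phi\|_{L^2(L)}$ is replaced by $\|\phi\|_2$.
\end{lemma}

\begin{proof}
Let $\phi$ be supported in a fixed compact part of a chart, and extend it by zero to $E$. Integration along vertical segments gives
\begin{equation}\label{shift}
\|\phi\|_{L^2(E)}\le\|\phi\|_{L^2(E+he_n)}+h\|\nabla\phi\|_{L^2(E)}\qquad(h>0).
\end{equation}
Taking $h$ small and using a partition of unity, we obtain (ii).

For (i), put $\delta=(2a)^{1/n}$ and $h=\delta+C\omega(\sqrt n\,\delta)$. Each grid cube of side $\delta$ that meets $E+he_n$ lies in $E$, and $\phi$ vanishes on at least half of it. By Poincar\'e's inequality, the first term on the right of \eqref{shift} is at most $C\delta\|\nabla\phi\|_2$. So \eqref{FK} holds with $\Psi(a)=Ch$.
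\end{proof}

\begin{remark}
Let $\pwr$ be locally Lipschitz and $n\ge3$, and assume (A1). Then (A2) and (A3) hold if
$$\bt,\bb\in L^n_\loc(X),\qquad c\in L^{n/2}_\loc(X),\qquad\gamma/\beta\in L^{n-1}_\loc(\pwr).$$
Indeed, split each coefficient into a bounded part and a part of small norm, and use the Sobolev and trace inequalities and Lemma~\ref{graph}(ii). For $n=2$ any larger exponents will do. Smooth test functions are dense here, so the setting of \cite{PV} is included.

On a general domain, (A3) is a joint condition on the operator and the boundary. For example, it holds on \emph{every} domain for the Neumann problem for $-\operatorname{div}A\nabla+c$, if $c\in L^\infty_\loc(X)$ and $c\ge1$ near $\pwr$. It cannot be omitted even when $\pwr=\emptyset$; see \cite[Section 7]{JMV}.
\end{remark}

\section{Local theory}\label{local}

\subsection{Truncation and energy estimates}
The first lemma is a version of \cite[Lemma 2.7]{Ag}.

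\begin{lemma}\label{trunc}
Let $0\le f\in L^2_\loc(X)$ and $(P,B)v\le f$ in $U$. Then $(P,B)v^+\le f$ in $U$. If also $U\Subset X$ and $v^+\in H^1_0(U)$, then $(P,B)v^+\le f$ in $X$.
\end{lemma}

\begin{proof}
Let $\theta=\min(v^+/\eps,1)$, and let $0\le\phi\in H^1_c(U)$ be bounded. Testing with $\phi\theta$ gives
\begin{multline*}
\int\theta\big[A\nabla v\cdot\nabla\phi+v\bt\cdot\nabla\phi+\phi\,\bb\cdot\nabla v\big]+q(v\theta,\phi)\\
+\frac1\eps\int_{\{0<v<\eps\}}\phi\,\big(A\nabla v\cdot\nabla v+v\bt\cdot\nabla v\big)\le\int f\phi .
\end{multline*}
The last term on the left is at least $-\int_{\{0<v<\eps\}}\phi|\bt||\nabla v|$, which tends to $0$ with $\eps$. Also $v\theta\to v^+$ in $H^1_\loc(U)$. Hence $\cB(v^+,\phi)\le\int f\phi$, and truncation removes the boundedness of $\phi$.

For the second claim, repeat the argument with $v^+$ in place of $v$ and a bounded $0\le\phi\in H^1_c(X)$. This is allowed because $0\le\phi\theta\le Cv^+$, so that $\phi\theta\in H^1_0(U)$.
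\end{proof}

\begin{lemma}[Logarithmic estimate and strong maximum principle]\label{log}
For each compact $K\subset X$ there is $C$ such that every nonnegative supersolution $u$ in an open set $U\supset K$ satisfies
$$\|\phi\nabla\log(u+\eps)\|_2\le C\|\phi\|\qquad(\phi\in H^1_K,\ \eps>0).$$
On each component of $U\cap\Omega$, either $u=0$, or $u>0$ and $\log u$ is locally in $H^1$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is bounded. Put $w=\log(u+\eps)$ and $\theta=u/(u+\eps)$, so that $0\le\theta\le1$ and $|\nabla\theta|\le|\nabla w|$. Testing with $\phi^2/(u+\eps)$ gives
$$
\int\phi^2A\nabla w\cdot\nabla w\le\int\big[2\phi A\nabla w\cdot\nabla\phi+\theta\bt\cdot(2\phi\nabla\phi-\phi^2\nabla w)+\phi^2\bb\cdot\nabla w\big]+q(\theta\phi,\phi).
$$
By (A1) and (A2), the right side is at most $C\|\phi\|(\|\phi\|+\|\phi\nabla w\|_2)$. The estimate follows.

Suppose that $u\not\equiv0$ on a component. Then $\log(u+\eps)$ is bounded, uniformly in $\eps\le1$, on a set of positive measure. By Poincar\'e's inequality it is bounded in $H^1_\loc$ of that component. Let $\eps\to0$.
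\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{cacc}
For each compact $K\subset X$ there is $C$ with the following property. Let $U\supset K$, $0\le z\in H^1_\loc(U)$ and $M\ge0$, and suppose that $\cB(z,\phi)\le M\|\phi\|$ for all $0\le\phi\in H^1_c(U)$. If $\eta$ is a cutoff supported in $K$ and $|\nabla\eta|\le1/d$ with $d\le1$, then
$$\|\eta z\|\le Cd^{-1}\big(\|z\|_{L^2(\{\eta>0\})}+M\big).$$
\end{lemma}

\begin{proof}
Put $\phi=\eta z$ and $Z=z\nabla\eta$. The terms containing $q$ cancel in the identity
$$
\cB(\phi,\phi)-\cB(z,\eta\phi)=\int\big[AZ\cdot\nabla\phi-A\nabla\phi\cdot Z+AZ\cdot Z+\phi(\bb-\bt)\cdot Z\big].
$$
Hence $\cB(\phi,\phi)\le CMd^{-1}\|\phi\|+C\|Z\|_2(\|\phi\|+\|Z\|_2)$. Now apply (A3).
\end{proof}

\subsection{Regularity near a Robin portion}

\begin{proposition}\label{key}
Let $U$ be an open neighborhood of a regular point $x_0$. There are open neighborhoods $N'\subset N\Subset U$ of $x_0$ and constants $a,C>0$ such that the following holds for all nonnegative supersolutions $u,v$ in $U$ with $|\{u>1\}\cap N|\le a$.
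\begin{itemize}
\item[(a)] If $\cB(u,\phi)\le\|\phi\|$ for all $0\le\phi\in H^1_c(U)$, then $\|u\|_{H^1(N')}\le C$.
\item[(b)] If $u$ is a solution and $|\{v<1\}\cap N|\le a$, then $u\le Cv$ in $N'$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $x_0$ is a Dini point. Write $X_r=X\cap B_r(x_0)$. Fix $R\le1$ such that $|X_R|\le1/9$ and $\overline{X_R}$ is a compact subset of $U$ on which \eqref{FK} holds. Let $\ell\ge1$ be an integer that is at least twice the constant of Lemma~\ref{log} for this set. Put $a_j=\exp(-2^j)$, so that $a_{j+1}=a_j^2$.

\medskip
\textbf{Step 1: An iteration.} We use three kinds of functions $z$:
\begin{itemize}
\item $z=\exp(-(k-w)^+/\ell)$, where $k\in\R$ and $w$ is $\log(1+u)$ or $-\log(v+\eps)$;
\item $z=1+u$, under the hypothesis of (a);
\item $z=(u-tv)^+$ with $t>0$, under the hypothesis of (b).
\end{itemize}
Let $R/8\le r-d<r\le R$ and $\eta=\min\{1,(r-|x-x_0|)^+/d\}$. All these functions satisfy
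\begin{equation}\label{class}
\|\eta z\|\le C_0d^{-1}\|z\|_{L^2(X_r)}
\end{equation}
with one constant $C_0$. For the first kind, $|\nabla z|\le z|\nabla w|/\ell$, and Lemma~\ref{log} gives
$$\|\eta z\|\le2d^{-1}\|z\|_{L^2(X_r)}+\tfrac12\|\eta z\|.$$
For the second, use Lemma~\ref{cacc} and $|X_{R/8}|>0$. For the third, use Lemmas~\ref{trunc} and~\ref{cacc}.

Suppose that $\lambda\ge0$ and $|\{z>\lambda\}\cap X_r|\le a_j$, and take $d=eC_0\Psi(a_j)$. Applying \eqref{FK} to $(\eta z-\lambda)^+$, and then \eqref{class}, we get
$$\|z\|_{L^2(X_{r-d})}\le\tfrac13\lambda+\Psi(a_j)\|\eta z\|\le\tfrac13\lambda+e^{-1}\|z\|_{L^2(X_r)}.$$
Repeat this $8\ell2^j$ times, and put $\delta_j=8\ell2^jeC_0\Psi(a_j)$. Provided that $r-\delta_j\ge R/8$, we obtain
\begin{equation}\label{iter}
|\{z>\lambda\}\cap X_r|\le a_j\quad\Longrightarrow\quad
\|z\|_{L^2(X_{r-\delta_j})}\le\tfrac23\lambda+a_j^{8\ell}\|z\|_{L^2(X_r)}.
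\end{equation}
The Dini condition on $\Psi$ says precisely that $\sum_j\delta_j<\infty$. Choose $J\ge0$ with $\sum_{j\ge J}\delta_j\le R/4$, and set $N=X_R$, $N'=X_{R/4}$ and $a=a_J/2$.

\medskip
\textbf{Step 2: Distribution functions.} Let $w$ be as in Step 1, and put $r_J=R$, $r_{j+1}=r_j-\delta_j$. We claim that
$$|\{w>\ell2^j\}\cap X_{r_j}|\le a_j\qquad(j\ge J).$$
For $j=J$ this follows from the hypotheses. Assume it for $j$, and take $z$ of the first kind with $k=\ell2^{j+1}$. Then $z\le1$ and $\{z>a_j\}=\{w>\ell2^j\}$. So \eqref{iter} gives $\|z\|_{L^2(X_{r_{j+1}})}\le a_j$. Since $z=1$ on $\{w>k\}$, the claim follows for $j+1$.

Consequently, for $j\ge J$,
\begin{equation}\label{tails}
|\{1+u>a_j^{-\ell}\}\cap X_{3R/4}|\le a_j,\qquad |\{v<a_j^{\ell}\}\cap X_{3R/4}|\le a_j,
\end{equation}
where the second estimate is obtained in case (b) by letting $\eps\to0$.

\medskip
\textbf{Step 3: Proof of (a).} Let $z=1+u$ and $R/2\le r\le3R/4$. By \eqref{iter} and \eqref{tails},
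$$\|z\|_{L^2(X_r)}\le2a_{j+1}^{-\ell}\quad\Longrightarrow\quad\|z\|_{L^2(X_{r-\delta_j})}\le\tfrac23a_j^{-\ell}+2a_j^{6\ell}\le2a_j^{-\ell}.$$
The premise holds for $r=3R/4$ and all large $j$, simply because $z\in L^2(X_R)$. Descending from such a $j$ to $J$, we obtain
\begin{equation}\label{L2}
\|1+u\|_{L^2(X_{R/2})}\le2a_J^{-\ell}.
\end{equation}
Lemma~\ref{cacc} now gives (a).

\medskip
\textbf{Step 4: Proof of (b).} Put $t_J=1$, $t_{j+1}=t_j+a_j$, $r_J=R/2$ and $r_{j+1}=r_j-\delta_j$. We claim that
$$|\{u>t_jv\}\cap X_{r_j}|\le a_j\qquad(j\ge J).$$
For $j=J$ the measure is at most $2a=a_J$. Assume the claim for $j$, and let $z=(u-t_jv)^+\le u$. By \eqref{iter} with $\lambda=0$ and by \eqref{L2}, we have $\|z\|_{L^2(X_{r_{j+1}})}\le2a_j^{7\ell}$. At points where $u>t_{j+1}v$ and $v\ge a_{j+2}^\ell$, we have $z\ge a_j^{1+4\ell}$. Chebyshev's inequality and \eqref{tails} give
$$|\{u>t_{j+1}v\}\cap X_{r_{j+1}}|\le a_{j+2}+4a_j^{6\ell-2}\le5a_j^4\le a_{j+1}.$$
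This proves the claim. Since $t_j\le2$ for all $j$, it follows that $u\le2v$ in $N'$.

\medskip
\textbf{Step 5: The planar case.} Let $n=2$, and let $x_0$ lie on a $C^0$-portion, above $x_1=0$. For small $r$ put
$$U'=\{|x_1|<r,\ F(x_1)\le x_2<F(x_1)+r\}\Subset U.$$
Then $U'\cap\Omega$ is a Jordan domain. By Carath\'eodory's theorem, a conformal map $\Phi$ of the unit disc $\mathbb D$ onto it extends to a homeomorphism of the closures. The set $\hat X=\Phi^{-1}(U')$ is the union of $\mathbb D$ and an open arc.

On both $H^1_c(U')$ and $H^1_c(\hat X)$, the $H^1$ norm is equivalent to the conformally invariant norm $\|\nabla\phi\|_2$. For $U'$ this follows by vertical integration. So composition with $\Phi$ is an isomorphism of these spaces, and it identifies the local spaces as well.

Write $D\Phi=|\Phi'|T$ with $T$ a rotation. The transported form has the matrix $T^t(A\circ\Phi)T$, the vector fields $|\Phi'|T^t(\bt\circ\Phi)$ and $|\Phi'|T^t(\bb\circ\Phi)$, and the pullback of $q$. It satisfies Assumptions~\ref{ass} on $\hat X$, and all points of $\hat X$ are Dini points. Subsets of $U'$ of small measure have preimages of small measure, by absolute continuity. We may therefore apply Steps 1--4 on $\hat X$, after dividing $u$ by the norm of the isomorphism if necessary, and transport the result back.
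\end{proof}

\subsection{Harnack inequality and convergence principle}
Let $\langle u\rangle:=\exp\big(|O|^{-1}\int_O\log u\big)$. By Jensen's inequality, $\langle u\rangle\le|O|^{-1}\int_Ou$.

\begin{theorem}[Harnack inequality for quotients]\label{harnack}
Let $K$ be a compact set of regular points, and let $K\subset U_0\Subset X$ with $U_0$ open. There are $C>0$ and a compact set $K'$ with $U_0\cup O\subset K'\subset X$ such that the following holds. Let $u,v$ be nonnegative supersolutions in an open set containing $K'$, neither vanishing identically on $O$, and let $(P,B)u=f$ in $U_0$. Then:
\begin{itemize}
\item[(a)] $\|u\|_{H^1(K)}\le C\big(\langle u\rangle+\|f\|_{L^2(U_0)}\big)$;
\item[(b)] if $f=0$, then $u/\langle u\rangle\le Cv/\langle v\rangle$ in $K$.
\end{itemize}
\end{theorem}

When constants are solutions, (b) is the ordinary Harnack inequality up to the boundary.

\begin{proof}
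Cover $K$ by finitely many sets $N'$ given by Proposition~\ref{key} with $U=U_0$, and let $a$ be the least of the corresponding constants. Choose a smooth domain $\Omega'\Subset\Omega$ containing $O$ with $|U_0\setminus\Omega'|\le a/2$. Let $K'$ be a compact neighborhood of $\overline{U_0}\cup\overline{\Omega'}$.

Lemma~\ref{log} and Poincar\'e's inequality give $\|\log(u/\langle u\rangle)\|_{L^2(\Omega')}\le C$, and the same for $v$. So there is $M$, independent of $u$ and $v$, such that
$$|\{u>M\langle u\rangle\}\cap U_0|\le a,\qquad|\{v<\langle v\rangle/M\}\cap U_0|\le a.$$
Apply Proposition~\ref{key} to $u/(M\langle u\rangle+\|f\|_{L^2(U_0)})$ and $Mv/\langle v\rangle$.
\end{proof}

\begin{corollary}[Harnack convergence principle]\label{HCP}
Let $Y=\Omega$, or let $Y=X$ if all points of $X$ are regular. Suppose that $u_k\ge0$, $(P,B)u_k=f_k\ge0$ in $U_k$, $\int_Ou_k=1$, and $f_k\to0$ in $L^2_\loc(X)$. Then a subsequence converges a.e., and weakly in $H^1_\loc(Y)$, to a positive solution in $Y$.
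\end{corollary}

\begin{proof}
Use Theorem~\ref{harnack}(a) and Rellich's theorem inside $\Omega$. The limit is a nonnegative solution with integral $1$ over $O$, so it is positive by Lemma~\ref{log}.
\end{proof}

\section{Criticality theory}\label{crit}

\subsection{Characterization of nonnegativity}
The \emph{generalized maximum principle} holds in an open set $U\Subset X$ if every subsolution $v$ in $U$ with $v^+\in H^1_0(U)$ is nonpositive. By Lemma~\ref{trunc}, it holds in all such $U$ if and only if
\begin{equation}\tag{M}\label{M}
\text{every nonnegative subsolution in $X$ with compact support is zero.}
\end{equation}
Let $\lambda_0(U)$ be the supremum of all $\lambda$ for which $(P-\lambda,B)$ has a positive solution in $U$. The next lemma needs no boundary regularity.

\begin{lemma}\label{MP}
The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{M} holds;
\item[(ii)] $\lambda_0(U)>0$ for every open $U\Subset X$;
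\item[(iii)] every open $U\Subset X$ carries a positive supersolution;
\item[(iv)] \eqref{M} holds for $(P^*,B^*)$.
\end{itemize}
In this case, for every open $U\Subset X$, the form $\cB$ defines an isomorphism of $H^1_0(U)$ onto its dual, and the inverse $G_U$ preserves nonnegativity.
\end{lemma}

\begin{proof}
Assume (i). By (A3) and Rellich's theorem inside $\Omega$, the form $\cB$ is a compact perturbation of a coercive form on $H^1_0(U)$. The maximum principle gives injectivity. So $G_U$ exists by the Fredholm alternative, and it preserves nonnegativity by the maximum principle.

(i)$\Rightarrow$(iv). If $v\ge0$ is an adjoint subsolution with compact support in $U$, then $\int v=\cB(G_U1,v)\le0$. The converse follows by exchanging the two operators.

(i)$\Rightarrow$(ii). Take $U\Subset U'\Subset X$ and $\lambda>0$ small, and put
$$u=\sum_{j\ge0}\lambda^jG_{U'}^{j+1}\chi_{U'\setminus U}.$$
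Then $u\ge0$ and $(P,B)u=\lambda u+\chi_{U'\setminus U}$ in $U'$. By \eqref{top}, every component of $U'\cap\Omega$ meets $U'\setminus\overline U$. Hence $u>0$ by Lemma~\ref{log}.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We adapt the argument of \cite[Theorem 8.1]{GT}. Let $0\lneqq v\in H^1_K$ be a subsolution, and let $u$ be a positive supersolution in an open set $U\supset K$. For $0<t<t^*:=\operatorname{ess\,sup}v/u$, the function $v_t=(v-tu)^+\in H^1_K$ is a nonzero subsolution, so $\cB(v_t,v_t)\le0$. By (A3) and the interior Sobolev inequality,
$$\|v_t\|\le C\|v_t\|_{L^2(L)}\le C|\{v>tu\}|^{\theta}\|v_t\|$$
for some $\theta>0$. Thus $|\{v>tu\}|$ is bounded below independently of $t$. Letting $t\uparrow t^*$, we find that $t^*<\infty$ and that $v=t^*u$ on a set of positive measure. By Lemma~\ref{log}, the nonnegative supersolution $t^*u-v$ vanishes on a component of $U\cap\Omega$. Since $u>0$, this component lies in $K$, contrary to \eqref{top}.
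\end{proof}

Under \eqref{M} we write $G_k=G_{U_k}$, and $G_k^*$ for the corresponding adjoint operator.

\begin{theorem}\label{char}
Assume that every point of $\pwr$ is regular. This holds if $\pwr\in C^{0,\omega}$ with $\omega$ satisfying \eqref{Dini}, and also if $n=2$ and $\pwr\in C^0$. Then the following are equivalent:
\begin{enumerate}
\item $(P,B)$ has a positive solution in $X$;
\item $(P,B)$ has a positive supersolution in $X$;
\item $\lambda_0(U)>0$ for every open $U\Subset X$;
\item the generalized maximum principle holds in every open $U\Subset X$;
\item $(P^*,B^*)$ has a positive solution in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemma~\ref{MP}, it suffices to show that \eqref{M} implies (1). Take $0\lneqq f_k\in C_c^\infty(\Omega\setminus\overline{U_k})$. Choose $j(k)\ge k$ so large that $O$ and the support of $f_k$ lie in one component of $U_{j(k)}\cap\Omega$. Then $G_{j(k)}f_k$ is a nonnegative solution in $U_k$ that is positive on $O$. Normalize it, and apply Corollary~\ref{HCP} with $Y=X$.
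\end{proof}

\subsection{Minimal growth and criticality}

\begin{definition}\label{mingrowth}
Let $K_0\subset X$ be compact, possibly empty. A positive solution $u$ in $X\setminus K_0$ has \emph{minimal growth at infinity} if the following holds for every compact $K\subset X$ whose interior is nonempty and contains $K_0$. Whenever $v$ is a nonnegative supersolution in $X\setminus K$ with $u\le v$ on $\partial K$, we have $u\le v$ in $X\setminus K$.

Here $u\le v$ on $\partial K$ means that $\eta(u-v)^+$, extended by zero to $K$, belongs to $H^1_0(X\setminus K)$ for every cutoff $\eta$. If $K_0=\emptyset$, we call $u$ a \emph{ground state}.
\end{definition}

If $u$ and $v$ are continuous and $0<u\le v$ pointwise on $\partial K$, the definition applies to $(1+\eps)v$. So it implies the pointwise comparison property used in \cite{PV}.

\begin{lemma}\label{approx}
Assume \eqref{M}, and let $u$ be a positive solution in $X\setminus K_0$. Let $K$ be as in Definition~\ref{mingrowth}. Suppose that $u_k\in H^1_\loc(X\setminus K_0)$ satisfy $u_k\le u$ and converge to $u$ a.e.\ along a subsequence. Suppose also that $u_k$ is a solution in $U_k\setminus K$ and coincides off $K$ with an element of $H^1_0(U_k)$. Then the comparison property of Definition~\ref{mingrowth} holds for $K$.
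\end{lemma}

\begin{proof}
Let $v$ be as in the definition, and let $\eta$ be a cutoff equal to $1$ on $U_k\supset K$. The function $z=(u_k-v)^+$, extended by zero to $K$, equals $\big(\eta(u-v)^+-(u-u_k)\big)^+$. Hence $z\in H^1(\Omega)$. It is dominated by an element of $H^1_0(U_k)$ and by an element of $H^1_0(X\setminus K)$, so $z\in H^1_0(U_k\setminus K)$. The maximum principle gives $z=0$. Let $k\to\infty$.
\end{proof}

A nonnegative operator is \emph{subcritical} if $(P-W,B)\ge0$ for some $0\lneqq W\in L^\infty_\loc(X)$. Otherwise it is \emph{critical}.

\section{Positive minimal Green function}\label{green}

A \emph{positive minimal Green function} is a positive measurable function $G$ on $\Omega\times\Omega$ with two properties.
\begin{itemize}
\item For every $0\le f\in L^2(\Omega)$ with compact support in $\Omega$, the function $\int G(\cdot,y)f(y)\,dy$ is the smallest nonnegative solution of $(P,B)u=f$ in $X$.
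\item For a.e.\ $y$, the function $G(\cdot,y)$ is a positive solution in $X\setminus\{y\}$ of minimal growth at infinity.
\end{itemize}
The first property determines $G$ a.e.

\begin{theorem}\label{dichotomy}
Let $\Omega$ be any domain and $\pwr$ any relatively open subset of $\partial\Omega$, with $X$ noncompact. Let Assumptions~\ref{ass} hold, and let $(P,B)\ge0$. Then exactly one of the following occurs.
\begin{itemize}
\item[(I)] $(P,B)$ is subcritical. It has a positive minimal Green function and no ground state.
\item[(II)] $(P,B)$ is critical. Up to a constant factor it has a unique positive supersolution, and this is a ground state. It has no positive minimal Green function.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u_0$ be a positive solution in $X$. By Lemma~\ref{MP}, \eqref{M} holds for the operator and for its adjoint. By the maximum principle, $G_kf$ and $G_k^*f$ increase with $k$ when $f\ge0$. Put
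$$\tau_k:=\int_OG_k\chi_O=\int_OG^*_k\chi_O .$$

\medskip
\textbf{Case 1: $\tau_k$ is bounded.}

\emph{The Green operator.} By Theorem~\ref{harnack}(a), the positive function $g^*:=\lim G_k^*\chi_O$ belongs to $H^1_\loc(\Omega)$. For $0\le f\in L^2$ supported in a compact set $L\subset\Omega$, we have
$$\int_OG_kf\le m(f):=\int fg^*.$$
The same theorem therefore gives
\begin{equation}\label{int}
\|G_kf\|_{H^1(L)}\le C_L\|f\|_2 .
\end{equation}

Next let $0\le f\in L^2(Q)$, where $Q\Subset Q'\Subset\Omega$ are concentric balls. For large $k$, Theorem~\ref{harnack}(b) gives $G_kf\le Cm(f)u_0$ near $\partial Q'$. By the maximum principle, the same bound holds in $U_k\setminus\overline{Q'}$. Lemma~\ref{cacc} then yields
\begin{equation}\label{off}
\|G_kf\|_{H^1(N)}\le C_{N,Q}\,m(f)\qquad\text{for every open }N\Subset X\setminus\overline Q .
\end{equation}
Thus the estimate up to $\pwr$ comes from $u_0$, and no regularity of the boundary is used.

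By \eqref{int}, \eqref{off} and linearity, $Gf:=\lim G_kf$ belongs to $H^1_\loc(X)$ and solves $(P,B)u=f$, for every $f\in L^2$ with compact support in $\Omega$. For $f\ge0$ it is the smallest nonnegative solution, because any other dominates each $G_kf$.

\smallskip
\emph{The kernel.} The Dunford--Pettis theorem \cite[Chapter III]{DU} states that a bounded operator from $L^1$ of a finite measure into a separable Hilbert space is given by integration against a bounded measurable function with values in that space, unique a.e. By \eqref{off}, it applies to $G\colon L^1(Q,g^*dy)\to H^1(N)$. Letting $Q$ and $N$ run through countable bases, we obtain a measurable kernel $G(x,y)$ that represents $Gf$ away from the support of $f$. By Lebesgue differentiation, $G(\cdot,y)$ is a nonnegative solution in $X\setminus\{y\}$ for a.e.\ $y$.

The diagonal carries no mass. Indeed, let $f_1,f_2\ge0$ be bounded with compact support in $\Omega$, and decompose $\int f_1Gf_2$ along a dyadic grid of mesh $\delta$. Pairs of cubes with disjoint closures are represented by the kernel. There are $O(\delta^{-n})$ other pairs. By \eqref{int} and the Sobolev inequality with some exponent $p>2$, each of them contributes at most $C\delta^{n(1-1/p)}\delta^{n/2}$. Their total therefore tends to $0$ with $\delta$.

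By monotone convergence, $Gf=\int G(\cdot,y)f(y)\,dy$ for all admissible $f\ge0$. In particular, $\int_OG(x,y)\,dx=g^*(y)>0$ for a.e.\ $y$. Hence $G(\cdot,y)>0$ by Lemma~\ref{log}.

\smallskip
\emph{Minimal growth.} Fix a ball $Q\Subset\Omega$ and a cutoff $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline Q$. For $u\in H^1_\loc(X\setminus\overline Q)$ and large $k$, let $h_k[u]$ be the solution in $U_k$ that belongs to $(1-\theta)u+H^1_0(U_k)$. The map $h_k$ is linear and continuous, and it preserves nonnegativity. Moreover $h_k[G\chi_Q]=G\chi_Q-G_k\chi_Q$. So for every compact $L\subset\Omega$,
$$\int_Q\int_Lh_k[G(\cdot,y)]\,dx\,dy=\int_L(G\chi_Q-G_k\chi_Q)\,dx\longrightarrow0 .$$
Along a subsequence, $h_k[G(\cdot,y)]\to0$ in $L^1_\loc(\Omega)$ for a.e.\ $y\in Q$. Lemma~\ref{approx}, with $u_k=G(\cdot,y)-h_k[G(\cdot,y)]$, shows that $G(\cdot,y)$ has minimal growth.

\smallskip
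\emph{Subcriticality.} By \eqref{int}, $\chi_OG$ is bounded on $L^2(O)$. For small $\eps>0$, the equation $f=\eps\chi_O(u_0+Gf)$ has a solution $f\ge0$, given by a Neumann series. Then $u_0+Gf$ is a positive solution for $(P-\eps\chi_O,B)$.

Finally, suppose that $\varphi$ is a ground state. Theorem~\ref{harnack}(b) gives $\delta\varphi\le G\chi_O$ near $\overline O$ for some $\delta>0$. By minimal growth this holds in all of $X$. Then $G\chi_O-\delta\varphi$ contradicts the minimality of $G\chi_O$. Thus (I) holds.

\medskip
\textbf{Case 2: $\tau_k\to\infty$.}

\emph{Every nonnegative supersolution $u$ in $X$ is a solution.} Apply Corollary~\ref{HCP}, with $Y=\Omega$, to $G_k^*\chi_O/\tau_k$. It shows that $z_k:=\tau_k^{-1/2}G_k^*\chi_O$ tends to $\infty$ a.e.\ along a subsequence. Given $0\le\phi\in H^1_c(X)$, put $\phi_k=\min(\phi,z_k)$. Then
$$|\nabla\phi_k|\le|\nabla\phi|+\phi\,\frac{|\nabla z_k|}{z_k}\,\chi_{\{z_k>0\}} .$$
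By Lemma~\ref{log} for the adjoint, $\phi_k$ is bounded in $H^1(\Omega)$. So $\phi_k\to\phi$ weakly along the subsequence. By Lemma~\ref{trunc}, $(P^*,B^*)z_k\le\tau_k^{-1/2}\chi_O$ in $X$. Hence
$$0\le\cB(u,\phi_k)\le\cB(u,z_k)\le\tau_k^{-1/2}\int_Ou\longrightarrow0,$$
and $\cB(u,\phi)=0$. In particular, $(P,B)$ is critical and has no positive minimal Green function.

\smallskip
\emph{Uniqueness.} Let $u$ be a positive supersolution and $t>0$. By Lemma~\ref{trunc}, $\min(u,tu_0)$ is a supersolution, hence a solution. Therefore $(u-tu_0)^+$ is a solution, and it is either zero or positive. Since $t$ is arbitrary, $u/u_0$ is constant.

\smallskip
\emph{Minimal growth.} Let $K$ be compact with nonempty interior, and choose a ball $Q\Subset K\cap\Omega$. The operator $(P+\chi_Q,B)$ has the positive supersolution $u_0$. By Lemma~\ref{MP}, we can solve $(P+\chi_Q,B)u_k=\chi_Qu_0$ in $H^1_0(U_k)$. The functions $u_k$ increase with $k$ and satisfy $0\le u_k\le u_0$.

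By Lemma~\ref{cacc}, their limit $u$ belongs to $H^1_\loc(X)$, and $(P,B)u=\chi_Q(u_0-u)\ge0$. So $u$ is a solution and $u=u_0$ on $Q$. Lemma~\ref{log} gives $u=u_0$ everywhere. By Lemma~\ref{approx}, $u_0$ is a ground state. Thus (II) holds.
\end{proof}

The numbers $\tau_k$ are the same for the operator and for its adjoint. We therefore obtain:

\begin{corollary}
Suppose that $(P,B)$ and $(P^*,B^*)$ are both nonnegative. By Theorem~\ref{char}, it suffices to assume this for one of them if all points of $\pwr$ are regular. Then both are critical or both are subcritical. In the latter case $G_{P^*,B^*}(x,y)=G_{P,B}(y,x)$ a.e.
\end{corollary}

\begin{remark}
Suppose that inside $\Omega$ the coefficients have the integrability required in \eqref{PV}. Then the assertions about $G(\cdot,y)$ hold for every $y$, as in \cite{PV}. Indeed, let $\Upsilon$ be a bounded functional on $H^1(N)$, with $N$ as in \eqref{off}. The function $y\mapsto\Upsilon(G(\cdot,y))$ is the weak limit in $Q$ of $G_k^*\Upsilon$. So it is an adjoint solution, bounded by $C\|\Upsilon\|g^*$. Interior H\"older estimates now give a continuous version of $y\mapsto G(\cdot,y)\in H^1(N)$. The interior Harnack inequality shows that the nonnegative adjoint solutions $y\mapsto\int_Lh_k[G(\cdot,y)]$ tend to $0$ at every point of $Q$.
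\end{remark}

\section{Symmetric operators}\label{symm}

\subsection{Allegretto--Piepenbrink theorem}

\begin{theorem}\label{AP}
Let Assumptions~\ref{ass} hold, with $A$ symmetric and $\bt=\bb$. Then \eqref{M} holds if and only if $\cB(\phi,\phi)\ge0$ for all $\phi\in H^1_c(X)$. If all points of $\pwr$ are regular, these conditions are equivalent to $(P,B)\ge0$.
\end{theorem}

\begin{proof}
Suppose that $\cB$ is nonnegative, and let $v\ge0$ be a subsolution with compact support. Then $\cB(v,v)=0$, so $v$ is a solution by the Cauchy--Schwarz inequality. Lemma~\ref{log} gives $v=0$.

Conversely, suppose that $\cB(\phi,\phi)<0$ for some $\phi\in H^1_0(U)$, with $U\Subset X$. Take $L$ from (A3) for $\overline U$. The infimum $\mu$ of $\cB(\phi,\phi)$ over $\phi\in H^1_0(U)$ with $\|\phi\|_{L^2(L)}=1$ is negative. It is attained by (A3) and Rellich's theorem. Since $\cB(|\phi|,|\phi|)=\cB(\phi,\phi)$, there is a minimizer $v\ge0$. Then $(P,B)v=\mu\chi_Lv\le0$ in $U$, and the maximum principle fails.

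The last assertion follows from Theorem~\ref{char}.
\end{proof}

\subsection{Null-sequences and the sharpness of the Dini condition}

\begin{theorem}\label{sharp}
Let $n\ge3$, and let $\omega$ be a concave modulus of continuity that violates \eqref{Dini}. There are a bounded domain with $\pwr\in C^{0,\omega}$, and a potential $V\in\bigcap_{p<\infty}L^p_\loc(X)$, such that the form
$$\cB(u,\phi)=\int_\Omega(\nabla u\cdot\nabla\phi-Vu\phi)\,dx$$
satisfies Assumptions~\ref{ass} and is nonnegative, but has no positive supersolution in $X$. The same form is generated by a symmetric pair $(P,B)$ with $A=I$, with $\bt=\bb$ and $\gamma/\beta$ bounded, and with $c\in L^\infty_\loc(X)$.
\end{theorem}

For this operator, assertions (3) and (4) of Theorem~\ref{char} hold, by Theorem~\ref{AP} and Lemma~\ref{MP}. Assertions (1), (2) and (5) fail, and there is neither a ground state nor a positive minimal Green function. Hence, for concave $\omega$, \emph{the conclusion of Theorem~\ref{char} holds for all Robin portions of class $C^{0,\omega}$ if and only if $n=2$ or $\omega$ satisfies \eqref{Dini}.}

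The construction uses thin ridges that carry a source of small mass from the vicinity of $\pwd$ into a fixed compact set. Points of $\R^3$ are written $(x,y,z)$. The following lemma is proved in the appendix.

\begin{lemma}\label{ridge}
Let $\omega$ be as in Theorem~\ref{sharp}, and let $0<\eps\le1/8$. There is a Lipschitz function $F\colon[0,2]\times\R\to[-\eps,0]$, with modulus of continuity $4\omega$ and vanishing for $|y|\ge\eps$, with the following properties. The ridge
$$R=\{0<x<2,\ F(x,y)<z<0\}$$
has a lower boundary of area at most $12\eps$, and its sections parallel to the $y$-axis are intervals centered at $0$. It carries a bounded function $W\ge0$ and a function $0\lneqq f\in C_c^\infty(R\cap\{x>2-\eps\})$ such that:
\begin{itemize}
\item[(i)] $\int_RW\phi^2\le\eps\int_R|\nabla\phi|^2$ for all $\phi\in H^1(R)$ that vanish on $\{x=0\}$;
\item[(ii)] $\|W\|_{L^{1/\eps}(R)}\le\eps$, and $\int W(x,y,z)\,dy\le1$ for all $x,z$;
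\item[(iii)] if $0\le u\in H^1(R)$ satisfies $\int_R\nabla u\cdot\nabla\phi=\int_R(Wu+f)\phi$ for all Lipschitz $\phi$ that vanish on $\{z=0\}$ and near $\{x=0\}\cup\{x=2\}$, then
$$\|Wu+f\|_{L^1(R)}\le\eps\|u\|_{L^2(R\cap\{1/4<x<1\})}.$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose first that $n=3$.

\medskip
\textbf{Step 1: The domain.} For $j\ge1$, apply Lemma~\ref{ridge} with $\eps_j=2^{-j-2}$ and translate by $2^{-j}$ in the $y$-direction. This gives $F_j,W_j,f_j$ and disjoint ridges $R_j$. The function $F=\inf_jF_j$ has modulus of continuity $4\omega$. Put
$$\Omega=\{0<x<2,\ |y|<1,\ F(x,y)<z<1\},$$
and let $\pwr$ be the graph of $F$ over the open rectangle. The set
$$K=\{1/4\le x\le1,\ |y|\le3/4,\ F\le z\le0\}$$
is compact in $X$. By vertical integration, $\|\phi\|_2\le C\|\nabla\phi\|_2$ on $H^1_0(X)$.

By (i) and the Lax--Milgram theorem, there is $u_j\in H^1_0(X)$ with
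$$\int\nabla u_j\cdot\nabla\phi=\int g_j\phi\quad\text{for all }\phi\in H^1_0(X),\qquad g_j:=W_ju_j+f_j .$$
Testing with $u_j^-$ shows that $u_j\ge0$. Being superharmonic, $u_j$ is locally bounded away from zero in $\Omega$. By (iii), after multiplying $u_j$ and $f_j$ by a constant,
$$\|u_j\|_{L^2(K\cap R_j)}=1,\qquad\|g_j\|_1\le\eps_j .$$
Testing with $\min(u_j,1)$ gives $\|\min(u_j,1)\|_2\le C\eps_j^{1/2}$. Hence $\sum_ju_j<\infty$ a.e.

\medskip
\textbf{Step 2: The potential.} We choose $j_1<j_2<\cdots$ inductively, and write
$$\phi_N=\sum_{i\le N}u_{j_i},\qquad \Gamma_N=\sum_{i\le N}g_{j_i}.$$
Since $\Gamma_N\phi_N\in L^1$ and $u_j\to0$ a.e., dominated convergence allows us to require
\begin{equation}\label{choice}
\int\Gamma_{k-1}\min(\phi_{k-1},u_{j_k})\le2^{-k}\qquad(k\ge2).
\end{equation}
Let $u=\lim\phi_N$. This function is finite a.e., but $u\notin L^2(K)$. Define
$$V=V_1+V_2,\qquad V_1=\frac1u\sum_iW_{j_i}u_{j_i},\qquad V_2=\frac1u\sum_if_{j_i}.$$
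Then $0\le V_1\le\sum_jW_j$. Also $V_2\in L^\infty_\loc(X)$, because the supports of the $f_j$ tend to $\{x=2\}$. By (ii), $V\in L^p_\loc(X)$ for all finite $p$. By (i) and Lemma~\ref{graph}(ii), Assumptions~\ref{ass} hold.

\medskip
\textbf{Step 3: A null-sequence.} Suppose that $v>0$ satisfies $-\Delta v\ge Tv$ weakly in $X$, with $T\ge0$. Test with $\phi^2/(v+\delta)$ for bounded $\phi\in H^1_c(X)$, and use Fatou's lemma. This gives Picone's inequality
\begin{equation}\label{picone}
\int T\phi^2+\int|\nabla\phi-\phi\nabla\log v|^2\le\int|\nabla\phi|^2\qquad(\phi\in H^1_0(X)).
\end{equation}
Taking $v=\phi_N$ and $T=\Gamma_N/u$, and letting $N\to\infty$, we see that $\cB$ is nonnegative on $H^1_0(X)$. On the other hand, \eqref{choice} gives
$$
\cB(\phi_N,\phi_N)\le\int\Gamma_N\phi_N\Big(1-\frac{\phi_N}u\Big)\le\int\Gamma_N\min(\phi_N,u-\phi_N)\le\sum_{k>N}2^{-k}=2^{-N}.
$$

Suppose that $\cB$ had a positive supersolution $v\in H^1_\loc(X)$. Then \eqref{picone} with $T=V$ would give
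$$\int\phi_N^2\,|\nabla\log(\phi_N/v)|^2\le2^{-N}.$$
Since $\phi_N\ge\phi_1$, it follows that $\nabla\log(\phi_N/v)\to0$ in $L^2_\loc(\Omega)$. Also $\phi_N/v\to u/v$ a.e. By Poincar\'e's inequality, $u/v$ is constant. This contradicts $u\notin L^2(K)$.

\medskip
\textbf{Step 4: Bounded coefficients.} In $R_j$ put $b(x,y,z)=\int_{2^{-j}}^yV_1(x,t,z)\,dt$, and put $b=0$ outside the ridges. By (ii), $|b|\le1$. The portion $\pwr$ has finite area. Integration by parts in $y$ gives, for smooth test functions,
$$-\int_\Omega V_1\phi\psi=\int_\Omega b\,\partial_y(\phi\psi)-\int_{\pwr}b\,n_y\,\phi\psi\,d\sigma .$$
So we may take $\bt=\bb=be_y$, $c=-V_2$, $\beta=1$ and $\gamma=-bn_y$.

\medskip
For $n>3$, take the products of $\Omega$ and $\pwr$ with $(0,\pi)^{n-3}$, and replace $V$ by $V+n-3$. The new form is nonnegative. The rest of Step 3 applies to the functions $\phi_N\prod_i\sin t_i$, where the $t_i$ are the new variables.
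\end{proof}

\appendix
\section{Construction of the ridge}

We prove Lemma~\ref{ridge}. For convenience we first build the ridge with its lower edge on the $x$-axis, and translate it downwards at the end.

\medskip
\textbf{Step 1: Scales.} Since \eqref{Dini} fails, $\sum_k2^k\omega(\exp(-10\cdot2^k))=\infty$. Round each value of $\omega$ in this series down to an integer power of $8$. Among the indices that give the same power, keep only the largest. Then discard the indices $k$ whose rounded value is below $4^{-k}$. The series still diverges. We obtain sequences $h_m$ and $\nu_m$ with
\begin{equation}\label{scales}
h_{m+1}\le\frac{h_m}8,\qquad\nu_{m+1}\ge2\nu_m,\qquad\nu_m^{-2}\le h_m\le\omega(e^{-10\nu_m}),\qquad\sum_mh_m\nu_m=\infty .
\end{equation}
By concavity we also have $\omega(t)/t\to\infty$ as $t\to0$.

We shall first fix a large $s\ge1$, depending on $\eps$, and then a large index $m_0$. Put $h=h_{m_0}$ and $\alpha_m=s/h_m$. By \eqref{scales}, there are $m_1$ and points
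$$1=b_{m_0-1}<b_{m_0}<\dots<b_{m_1}=2-3h,\qquad b_m-b_{m-1}\le\nu_m/\alpha_m .$$
From now on $m_0\le m\le m_1$. Let
$$I_m=[b_{m-1},\,b_m+2h_m],\qquad J_m=[b_{m-1}-\alpha_m^{-1}\log\alpha_m,\ b_m+2h_m].$$
For large $m_0$ we have $J_m\subset(1/2,2)$ and $\alpha_m|J_m|\le\log\alpha_m+\nu_m+2s\le3\nu_m$.

\medskip
\textbf{Step 2: The ridge.} Put $\kappa(t)=\min\{1,(3-t)^+\}$, and define
$$
T_m(x)=\nu_m+\alpha_m|J_m\cap(0,x)|\in[\nu_m,4\nu_m],\qquad
\Theta(x,z)=\exp\Big(-\sum_m\kappa(z/h_m)T_m(x)\Big).
$$
With $w=z\Theta$, let
$$R=\{0<x<2,\ 0<z<2h,\ |y|<w(x,z)\}.$$
The function $\Theta$ is nonincreasing in $x$ and nondecreasing in $z$, and $\Theta\le e^{-\nu_m}$ for $z\le2h_m$. For large $m_0$,
\begin{equation}\label{wx}
w_z\ge\Theta,\qquad|w_x|\le s\Theta\sum_{3h_m>z}\frac z{h_m}\le4s\Theta\le1 .
\end{equation}
In particular, the walls $|y|=w$ have area at most $24h$.

Let $Z(x,y)\in[0,2h]$ solve $w(x,Z)=|y|$, with $Z=2h$ if there is no solution. This is a Lipschitz function. We estimate its modulus of continuity.

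Suppose that $Z(x,y')-Z(x,y)=t>0$, and let $m$ be the largest index with $t<3h_m$. By the monotonicity of $\Theta$ and by \eqref{scales},
$$|y'-y|\ge t\,\Theta(x,t)\ge te^{-8\nu_m}\ge\frac t{3h_m}e^{-10\nu_m}.$$
Concavity gives $\omega(|y'-y|)\ge t/3$.

In the $x$-direction, \eqref{wx} gives $|Z_x|\le4s$. So the increment of $Z$ over a distance $t$ is at most $\min(4st,2h)$. This is at most $\omega(t)$ as soon as $\omega(h/(2s))\ge2h$, which holds for large $m_0$. Thus $F=Z-2h$ has modulus of continuity $4\omega$.

\medskip
\textbf{Step 3: A Hardy inequality.} Define
$$Y(x,z)=\max\{h_m^{-2}: x\in I_m,\ z\le2h_m\},$$
with $Y=0$ if there is no such $m$. Fix $z$, and put $\Lambda(x)=\int_0^xdt/w(t,z)$. Let $x\in I_m$ and $z\le2h_m$. Then $w(x,z)/w(t,z)\le e^{-\alpha_m(x-t)}$ for $t\in J_m$ with $t\le x$. For $t$ to the left of $J_m$, the ratio is at most $1/\alpha_m$. Hence $w\Lambda\le3/\alpha_m$, and so $Y\le9(sw\Lambda)^{-2}$.

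The classical Hardy inequality in the variable $\Lambda$ reads
$$\int_0^2\frac{\psi^2}{(w\Lambda)^2}\,w\,dx\le4\int_0^2(\psi')^2\,w\,dx\qquad(\psi(0)=0).$$
Apply it to $\psi(x)=\phi(x,\tau w(x,z),z)$ with $|\tau|<1$. By \eqref{wx}, $(\psi')^2\le2|\nabla\phi|^2$. The volume element is $w\,dx\,d\tau\,dz$. Integrating in $\tau$ and $z$, we obtain
\begin{equation}\label{hardy}
\int_RY\phi^2\le\frac{72}{s^2}\int_R|\nabla\phi|^2\qquad\text{if }\phi=0\text{ on }\{x=0\}.
\end{equation}

\medskip
\textbf{Step 4: A test function.} Fix three monotone $C^2$ functions:
\begin{itemize}
\item $\vartheta$, with $\vartheta(t)=1$ for $t\le1$ and $\vartheta(t)=((2-t)^+)^3$ for $t\ge3/2$;
\item $\Phi$, with $\Phi(t)=t$ for $t\le1/2$ and $\Phi(t)=1$ for $t\ge1$;
\item $\xi$, with $\xi(x)=0$ for $x\le1/4$ and $\xi(x)=1$ for $x\ge1/2$.
\end{itemize}
With $\rho=(y^2+z^2)^{1/2}$, put
$$\zeta_m=\vartheta\Big(\frac\rho{h_m}\Big)\,\vartheta\Big(\frac{x-b_m}{h_m}\Big),\qquad S=\sum_m\zeta_m,\qquad\zeta=\xi(x)\Phi(S).$$
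Then $\zeta$ vanishes for $z\ge2h$, for $x\le1/4$ and for $x\ge2-h$.

The functions $\vartheta''/\vartheta$ and $(\vartheta''+\vartheta'/t)/\vartheta$ are bounded below on $t<2$, and both tend to $+\infty$ as $t\uparrow2$. So there is an absolute constant $c_0\in(0,1/2)$ such that $\Delta\zeta_m\ge0$ wherever $\zeta_m<c_0$. Thus $\Delta\zeta\ge0$ at the points where $x\ge1$ and $\zeta<c_0$.

Where $S\ge1$, the first and second derivatives of $\Phi(S)$ vanish. Consider a point with $S<1$ and $\zeta_m>0$, where $m>m_0$. There $\rho<2h_m<h_{m-1}$, so the inequality $\zeta_{m-1}<1$ forces $x>b_{m-1}$. Hence $x\in I_m$ and $z\le2h_m$. The same conclusion holds for $m=m_0$ if $x\ge1$. Summing geometric series, we get $|\Delta\zeta|\le C_1Y$ for $x\ge1$, with an absolute constant $C_1$. For $x<1$ we have $\zeta=\xi\Phi(\zeta_{m_0})$. Altogether,
\begin{equation}\label{lap}
-\Delta\zeta\le C_1Y\chi_{\{\zeta\ge c_0\}}+Ch^{-2}\chi_{\{1/4<x<1\}}\qquad\text{a.e.\ in }R.
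\end{equation}

On the walls $y=\pm w$, the outer normal is a positive multiple of $(-w_x,\pm1,-w_z)$. So $\partial_n\zeta$ has the sign of
$$-w_x\zeta_x-\zeta_\rho\,z^2\Theta_z/\rho .$$
The first term is nonpositive. Indeed, $w_x=0$ for $x<1/2$, while $w_x\le0$ and $\zeta_x\le0$ for $x\ge1/2$. The second term vanishes. To see this, note that $\zeta_\rho\ne0$ implies $h_m<\rho<2h_m$ for some $m$. Since $|y|\le z$, we then have $h_m/2<z<2h_m$, and $\Theta$ does not depend on $z$ in this range. On the rest of $\partial R$ we have $\nabla\zeta=0$. Therefore $\partial_n\zeta\le0$ a.e.\ on $\partial R$.

\medskip
\textbf{Step 5: Conclusion.} Put
$$W=\frac{2C_1}{c_0}\,Y\chi_{\{\zeta\ge c_0\}}.$$
Let $0\lneqq f\in C_c^\infty(R)$ be supported near the point $(b_{m_1},0,h_{m_1}/2)$, where $\zeta=1$. By \eqref{hardy}, we can fix $s$ so that (i) holds.

By \eqref{scales},
$$\int Y\,dy\le4\sup_{m\ge m_0}\nu_m^2e^{-\nu_m},\qquad\int_RY^p\le C\sum_{m\ge m_0}\nu_m^{4p}e^{-\nu_m}.$$
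So (ii) holds for large $m_0$.

Let $u$ be as in (iii). Test with $\zeta$, integrate by parts, and use \eqref{lap} together with $\partial_n\zeta\le0$. This gives
$$
c_0\int_R(Wu+f)\le\int_R\nabla u\cdot\nabla\zeta\le\frac{c_0}2\int_RWu+Ch^{-2}|R|^{1/2}\|u\|_{L^2(R\cap\{1/4<x<1\})}.
$$
Since $h^{-2}|R|^{1/2}\le C\nu_{m_0}^2e^{-\nu_{m_0}/2}$, we obtain (iii) for large $m_0$. Finally, require $4h<\eps$ and translate by $-2h$ in the $z$-direction. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds}, in: Methods of Functional Analysis and Theory of Elliptic Equations (Naples, 1982), Liguori, Naples, 1983, 19--52.

\bibitem{A1} H.~Aikawa, \emph{Intrinsic ultracontractivity via capacitary width}, Rev. Mat. Iberoam. \textbf{31} (2015), 1041--1106.

\bibitem{A2} H.~Aikawa, \emph{Construction of a domain that fails the global boundary Harnack principle via the Helmholtz equation}, J. Lond. Math. Soc. (2) \textbf{93} (2016), 721--740.

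\bibitem{AEG} W.~Arendt, A.~F.~M. ter Elst and J.~Gl\"uck, \emph{Strict positivity for the principal eigenfunction of elliptic operators with various boundary conditions}, Adv. Nonlinear Stud. \textbf{20} (2020), 633--650.

\bibitem{DDEMM} G.~David, S.~Decio, M.~Engelstein, S.~Mayboroda and M.~Michetti, \emph{Dimension and structure of the Robin harmonic measure on rough domains}, arXiv:2410.23914.

\bibitem{DU} J.~Diestel and J.~J. Uhl, Jr., \emph{Vector Measures}, Amer. Math. Soc., Providence, 1977.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{H} T.~Hara, \emph{Boundary Harnack principle for abstract supersolutions on uniform domains}, arXiv:2611.01586.

\bibitem{JMV} B.~J. Jaye, V.~G. Maz'ya and I.~E. Verbitsky, \emph{Existence and regularity of positive solutions to elliptic equations of Schr\"odinger type}, J. Anal. Math. \textbf{118} (2012), 577--621; arXiv:1103.0698.

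\bibitem{LSV} D.~Lenz, P.~Stollmann and I.~Veseli\'c, \emph{The Allegretto--Piepenbrink theorem for strongly local Dirichlet forms}, Doc. Math. \textbf{14} (2009), 167--189.

\bibitem{LP} M.~Lucia and S.~Prashanth, \emph{Criticality theory for Schr\"odinger operators with singular potential}, arXiv:1805.01131.

\bibitem{Mu} M.~Murata, \emph{Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$}, Duke Math. J. \textbf{53} (1986), 869--943.

\bibitem{P} Y.~Pinchover, \emph{Topics in the theory of positive solutions of second-order elliptic and parabolic partial differential equations}, Proc. Sympos. Pure Math. \textbf{76}, Part 1, Amer. Math. Soc., 2007, 329--355.

\bibitem{PS} Y.~Pinchover and T.~Saadon, \emph{On positivity of solutions of degenerate boundary value problems for second-order elliptic equations}, Israel J. Math. \textbf{132} (2002), 125--168.

\bibitem{PV} Y.~Pinchover and I.~Versano, \emph{On criticality theory for elliptic mixed boundary value problems in divergence form}, arXiv:2008.03699.

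\bibitem{WYY} J.~Wang, D.~Yang and S.~Yang, \emph{Robin problems of elliptic equations on rough domains: H\"older regularity, Green's functions, and harmonic measures}, arXiv:2509.23073.

\end{thebibliography}

\end{document}
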